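\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{lemm}[thm]{Lemma}
{\theorembodyfont{\rm}
\newtheorem{exam}[thm]{Example}
}

\def\ra{\rightarrow}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\W{{\mathcal W}}
\def\Pic{{\rm Pic}}
\def\SL{{\rm SL}}
\def\End{{\rm End}}

\title{Nonfibered lagrangian surfaces\\ and the Hurwitz formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $\W$ be a complex abelian fourfold. A surface in $\W$, possibly
singular, is {\em lagrangian} if some nondegenerate holomorphic 2-form on
$\W$ vanishes on its smooth locus. It is {\em fibered} if it has a
dominant rational map to a curve of genus at least two. A lagrangian
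surface which generates $\W$ carries a nontrivial relation among products
of 1-forms, and this forces its fundamental group to be nonabelian. For a
fibered surface, such as a product of two curves of genus two, the base
curve already accounts for this. One is led to the following

\begin{prob}
Exhibit lagrangian surfaces which generate $\W$ and are not fibered.
\end{prob}

Bogomolov and Tschinkel \cite{BT} solved this problem by means of rational
maps between K3 surfaces. Other examples, obtained from Galois closures,
were found later by Bastianelli, Pirola and Stoppino \cite{BPS}. The main
theorem of \cite{BT} concerns an abelian surface $A$ with $\End(A)=\Z$
whose Kummer surface $S$ has a Jacobian elliptic fibration with
irreducible fibers. (These are the conditions of \cite[Lemma 4.8]{BT}; the
one on the fibers enters their proof through Lemma 4.10.) Fiberwise
multiplication by two distinct primes $q_1,q_2$ maps $S$ to
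$(A/\pm1)\times(A/\pm1)$. The preimage of its image in $A\times A$ is a
lagrangian surface, birational to a $(\Z/2)^2$-cover $X$ of $S$. The
theorem \cite[Theorem 4.32]{BT} says that $X$ is not fibered for almost
all pairs $(q_1,q_2)$. In this note we give a short proof. Throughout,
``almost all'' means ``all but finitely many'', so that one of the two
primes may be small.

The original proof, which is the only one we know of, has two parts. The
first shows that the branch curve of $X\ra S$ is connected on an open part
of $S$. It combines monodromy with a real analytic trivialization of the
universal elliptic curve. The second and longer part
\cite[Sections 4.1, 4.5--4.8]{BT} involves an explicit desingularization,
a classification of surfaces with two lagrangian structures, a case by
case study of the Albanese variety of an intermediate double cover, and
the absence of symmetric tensors on K3 surfaces.

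We replace the second part by three observations. The zero section splits
in the intermediate cover, so the 1-forms on that cover have zero
products. Given this, the inequality $q_1+r^2q_2>0$ shows that a map from
$X$ to a curve contracts the ramification curves. Finally, a map to a
curve of genus at least two would then send more points of a general
fiber of $X\ra\P^1$ to a single point than the Hurwitz formula permits.
The Albanese variety of $X$ is never computed.

For the first part we keep the plan of \cite{BT}, but use the finite
generation of the Mordell-Weil group in place of the analytic
construction. Lemma~\ref{lemm:division} is standard Kummer theory and
corresponds to \cite[Lemma 4.6]{BT}. Lemma~\ref{lemm:siegel} is Siegel's
theorem for function fields, with its known proof by formal groups (see
\cite[Chapter III, \S 12]{Sil}). The argument for
Lemma~\ref{lemm:forms}(1) and the use of rational curves over the
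crossings of the branch curve come from \cite[Lemmas 4.16 and 4.1]{BT}.
All of these are proved below, and no result of \cite{BT} is assumed.

\section{Preliminaries}

Let $B$ be a smooth projective complex curve, $K=\C(B)$, and $E/K$ an
elliptic curve with nonconstant $j$-invariant. We view points of $E(K)$ as
sections of the relatively minimal elliptic surface over $B$, and write
$O$ for the zero section. We use two classical facts.

\begin{itemize}
\item[(A)] The group $E(K)$ is finitely generated, and for each $n$ only
finitely many sections $R$ satisfy $R\cdot O\le n$. (These are the
Mordell-Weil theorem and the finiteness of the set of points of bounded
height; see \cite{Sh}.)
\item[(B)] For all large primes $q$, the image of ${\rm Gal}(\bar K/K)$ in
${\rm Aut}(E[q])$ is $\SL(2,\Z/q)$. (The monodromy group has finite index
in $\SL(2,\Z)$; see also \cite{Ig}.)
\end{itemize}

\begin{lemm}\label{lemm:division}
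Let $P\in E(K)$ be nontorsion. For all large primes $q$, the solutions of
$qx=P$ in $E(\bar K)$ are conjugate over $K$.
\end{lemm}

{\em Proof.}
The solutions form an affine plane over $\Z/q$. By (B), the Galois group
acts on it through a group of affine maps whose linear parts form
$\SL(2,\Z/q)$. This group therefore contains either all translations, in
which case we are done, or only the trivial one. In the second case the
element with linear part $-1$ is central. Its unique fixed point is then
Galois invariant, so $P\in qE(K)$. By (A), this happens for only finitely
many $q$. \hfill $\square$

\begin{lemm}\label{lemm:siegel}
Let $T\subset B$ be finite. Almost all sections $R\in E(K)$ meet $O$ over
some point of $B\setminus T$.
\end{lemm}

{\em Proof.}
Fix $b\in T$ and a local parameter $s$ at $b$. Let $w=0$ be a local
equation of $O$ over $b$. In this coordinate the group law is $w+w'$ plus
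a multiple of $ww'$. Hence for $r\ge1$ the sections whose local
intersection number with $O$ over $b$ is at least $r$ (including $O$
itself) form a subgroup $\Gamma_r$, and the coefficient of $s^r$ in $w$
embeds $\Gamma_r/\Gamma_{r+1}$ in $\C$. So the rank drops at each strict
inclusion $\Gamma_{r+1}\subset\Gamma_r$, and the chain stabilizes. Its
intersection is zero, whence $\Gamma_r=0$ for some $r$. Thus $R\cdot O$ is
bounded on the sections which meet $O$ only over $T$, and (A) applies.
\hfill $\square$

\section{Construction}
\label{sect:construction}

Let $A$ be an abelian surface with $\End(A)=\Z$. It is simple and has
Picard number one. Let $S$ be its Kummer surface and
$\Delta=\Delta_1\cup\dots\cup\Delta_{16}$ the union of the exceptional
curves. Then $\C(A)=\C(S)(\sqrt f)$, where $f$ has odd order exactly along
the curves $\Delta_i$. Fix a basis $\alpha,\beta$ of $H^0(A,\Omega^1)$.
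The product $\alpha\wedge\beta$ descends to a nowhere vanishing 2-form
$\omega$ on $S$.

We assume that $S$ has an elliptic fibration $S\ra\P^1$ with a zero
section $O$ and irreducible fibers (see Example~\ref{exam:exists}). Let
$F$ be the class of a fiber, $E$ the generic fiber, defined over
$k=\C(t)$, and $S^0$ the union of the smooth fibers. No $\Delta_i$ lies in
a fiber, since $\Delta_i^2=-2$. So $d=\Delta\cdot F\ge16$. Multiplication
by a prime $q$ on $E$ is a rational self-map $\phi_q$ of $S$, finite and
\'etale on $S^0$. As $\omega$ is the product of $dt$ and an invariant
differential on $E$, we have $\phi_q^*\omega=q\omega$.

For distinct primes $q_1,q_2$, take the closure of the image of
$$
(\phi_{q_1},\phi_{q_2})\,:\,S^0\ra S\times S\ra (A/\pm1)\times(A/\pm1)
$$
and let $\tilde X$ be its preimage in $A\times A$. The first arrow is
injective because $q_1,q_2$ are coprime. Put
$$
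f_j=f\circ\phi_{q_j},\qquad D_j=\phi_{q_j}^{-1}(\Delta)\cap S^0
\qquad (j=1,2).
$$
The curve $D_j$ is smooth, and it is the locus in $S^0$ where $f_j$ has
odd order. It meets a general fiber in $dq_j^2$ points, so $D_1\ne D_2$
and none of $f_1,f_2,f_1f_2$ is a square. Hence $\tilde X$ is irreducible,
with function field $\C(S)(\sqrt{f_1},\sqrt{f_2})$. The Galois group
$G=(\Z/2)^2$ is generated by $\tau_1,\tau_2$, where $\tau_j$ changes the
sign of $\sqrt{f_j}$ and fixes the other root.

Let $X=X_{q_1,q_2}$ be any $G$-equivariant resolution of the normalization
of $S$ in this field. The choice is immaterial, since being fibered is a
birational property. We have morphisms $\pi:X\ra S$ and $p_1,p_2:X\ra A$.
Writing $\omega$ also for $\pi^*\omega$, we get
\begin{equation}\label{eq:omega}
p_j^*(\alpha\wedge\beta)=q_j\,\omega .
\end{equation}
In particular, $\tilde X$ is lagrangian for the form
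$q_2\,p_1^*(\alpha\wedge\beta)-q_1\,p_2^*(\alpha\wedge\beta)$.

\section{Details and proofs}

\subsection{Kummer surfaces}

The curve $\Delta$ cuts out a set $\Delta(\bar k)\subset E(\bar k)$ of $d$
points.

\begin{lemm}\label{lemm:kummer}
The $j$-invariant of $E$ is not constant. The set $\Delta(\bar k)$
generates a group of rank at least $14$ and contains no torsion point,
except possibly $0$.
\end{lemm}

{\em Proof.}
Singular fibers exist, and they are nodal or cuspidal. The $j$-invariant
has a pole at a nodal fiber and a zero at a cuspidal one, so if it is
constant it is $0$. Then $S$ has an automorphism of order 3 which
multiplies $\omega$ by a primitive cube root of unity. A transcendental
class fixed by it is orthogonal to $\omega$, hence algebraic, hence zero.
So the transcendental lattice has even rank. But its rank is $22-17=5$.

Restricting a divisor to $E$ and summing its points defines a homomorphism
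$\Pic(S)\ra E(k)$. Since the fibers are irreducible, its kernel is
$U=\Z O+\Z F$. The sixteen classes $\Delta_i$ are independent, which gives
the bound on the rank. If one point of $\Delta_i(\bar k)$ is torsion, so
are its conjugates, and a multiple of $\Delta_i$ lies in $U$. As $U$ is
unimodular, it is primitive, and $\Delta_i\sim mO+nF$ with integers $m>0$
and $n$. Now $\Delta_i^2=-2$ reads $m(m-n)=1$. Thus $\Delta_i\sim O$, and
$\Delta_i=O$. \hfill $\square$

\begin{exam}\label{exam:exists}
The assumptions of Section~\ref{sect:construction} can be met. Here is an
explicit version of the argument of \cite[Lemma 4.8]{BT}; it is not needed
for the proof of the theorem. Define the integer $n$ by
$8n=\sum_{i=1}^{16}25^{i-1}$, and let $A$ be very general with a
polarization of type $(1,n)$. The polarization pushes forward to a class
$L$ on $S$ with $L^2=4n$ and $L\cdot\Delta_i=0$. Pulling back to the
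blowup of $A$ and pushing forward shows that
$2\Pic(S)\subset\Z L+\sum\Z\Delta_i$. Since $\sum\Delta_i$ is divisible by
2, the class
$$
e=L-\tfrac12\textstyle\sum 5^{i-1}\Delta_i
$$
is integral. It satisfies $e^2=0$ and $e\cdot\Delta_1=1$. A $(-2)$-class
orthogonal to $e$ would be congruent modulo $\frac12\Z e$ to
$\frac14\sum w_i\Delta_i$, with integers $w_i$ such that $\sum w_i^2=16$
and $\sum5^{i-1}w_i=0$. This is impossible, since the first nonzero $w_i$
would be divisible by 5. On a K3 surface, a primitive class of square zero
becomes the fiber class of an elliptic fibration after reflections in
$(-2)$-classes and possibly a change of sign \cite[Chapters 2 and 8]{Hu}.
The fibration obtained from $e$ has a divisor of degree one, hence a
section. Its fibers contain no $(-2)$-curves, hence are irreducible.
\end{exam}

\subsection{Branch curves}

For $x\in E(\bar k)$ let $M_x\subset S^0$ be the irreducible multisection
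through $x$. It depends only on the conjugacy class of $x$ over $k$.

\begin{lemm}\label{lemm:meet}
Let $P,Q\in E(\bar k)$ be linearly independent over $\Z$. For almost all
pairs of distinct primes $(q_1,q_2)$, the curves $M_x$ and $M_y$ meet
whenever $q_1x=P$ and $q_2y=Q$.
\end{lemm}

{\em Proof.}
Let $K=\C(B)$ be a finite extension of $k$ with $P,Q\in E(K)$. By
Lemma~\ref{lemm:division}, there is a $q_0$ such that
$\phi_q^{-1}(M_P)$ and $\phi_q^{-1}(M_Q)$ are irreducible for all primes
$q>q_0$. We apply Lemma~\ref{lemm:siegel} with $T$ the set of points lying
under singular fibers of $S$.

Suppose that $q_1,q_2>q_0$. The sections $q_2P-q_1Q$ are pairwise
distinct, so for almost all pairs we have $q_2P(b)=q_1Q(b)$ at some
$b\notin T$. Write $l_1q_1+l_2q_2=1$ and put $z=l_1P(b)+l_2Q(b)\in S^0$.
Then $q_1z=P(b)$ and $q_2z=Q(b)$. Therefore $z$ lies on
$\phi_{q_1}^{-1}(M_P)=M_x$ and on $\phi_{q_2}^{-1}(M_Q)=M_y$.

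The primes $q_1\le q_0$ give only finitely many points $x$. For each of
them, apply Lemma~\ref{lemm:siegel} over $K(x)$ to the pairwise distinct
sections $q_2x-Q$. For large $q_2$ we find a point $x(b)\in S^0$ with
$q_2x(b)=Q(b)$, and it lies on $M_x$ and on $M_y$. The case $q_2\le q_0$
is symmetric. \hfill $\square$

\

Let $\Delta'$ be the union of those $\Delta_i$ which differ from $O$. Put
$$
D_j'=\phi_{q_j}^{-1}(\Delta')\cap S^0,\qquad D'=D_1'\cup D_2'.
$$

\begin{prop}\label{prop:connected}
For almost all pairs of distinct primes, $D'$ is connected and none of its
components is contained in $D_1\cap D_2$.
\end{prop}

{\em Proof.}
The components of $D_j'$ are the curves $M_x$ with
$q_jx\in\Delta'(\bar k)$. Discard the exceptions of Lemma~\ref{lemm:meet}
for all independent $P,Q\in\Delta(\bar k)$. Let $M_x,M_{x'}$ be two
components of $D_1'$. By Lemma~\ref{lemm:kummer}, the points $q_1x$ and
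$q_1x'$ are nontorsion, and some $Q\in\Delta'(\bar k)$ is independent of
each of them. If $q_2y=Q$, then $M_y\subset D_2'$ meets both $M_x$ and
$M_{x'}$. The same holds with the indices exchanged, so $D'$ is connected.

If a component $M_x$ of $D'$ lies in $D_1\cap D_2$, then $P=q_1x$ and
$Q=q_2x$ are nontorsion points of $\Delta(\bar k)$ with $q_2P=q_1Q$. For
given $P,Q$ this relation determines $q_1/q_2$, so it holds for at most
one pair of distinct primes. \hfill $\square$

\subsection{1-forms}

In this subsection $q_1,q_2$ are arbitrary distinct primes. Since
$H^1(S,\Q)=0$, the action of $G$ gives a decomposition of Hodge structures
$$
H^1(X,\Q)=H_1\oplus H_2\oplus H_{12}.
$$
Here $\tau_j$ acts by $-1$ on $H_j$ and on $H_{12}$, and trivially on the
remaining summand. Let $V_1,V_2,V_{12}$ be the corresponding spaces of
holomorphic 1-forms. The product of two forms from the same space is
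$G$-invariant. It thus descends to a holomorphic form on $S$ and is a
constant multiple of $\omega$.

\begin{lemm}\label{lemm:forms}
{\rm (1)} The map $p_j^*:H^1(A,\Q)\ra H_j$ is an isomorphism.

{\rm (2)} We have $\eta\wedge\eta'=0$ for all $\eta,\eta'\in V_{12}$.
\end{lemm}

{\em Proof.}
(1) Any $\eta\in V_j$ can be written as $u\,p_j^*\alpha+v\,p_j^*\beta$
with rational functions $u,v$. Multiplying by $p_j^*\alpha$ and by
$p_j^*\beta$ and using (\ref{eq:omega}), we see that $u$ and $v$ are
constant.

(2) The forms $\eta,\eta'$ are invariant under $\tau_1\tau_2$. They
descend to a resolution $Y$ of the double cover of $S$ defined by
$\sqrt{f_1/f_2}$. If $w$ is a local parameter at $0\in E$, then
$\phi_q^*w=qw+\cdots$. So $f_1/f_2$ restricts on $O$ to the nonzero
constant $(q_1/q_2)^m$, where $m$ is the order of $f$ along $O$. Hence $O$
lifts to a rational curve in $Y$, and $Y\ra S$ is \'etale at a general
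point $y$ of this curve. Both forms vanish on the tangent line to the
curve at $y$, so $\eta\wedge\eta'$ vanishes at $y$. But it is a constant
multiple of $\omega$, which does not vanish there. \hfill $\square$

\begin{prop}\label{prop:anti}
If $h:X\ra C$ is a morphism to a smooth projective curve, then
$h^*H^1(C,\Q)\subset H_{12}$.
\end{prop}

{\em Proof.}
By Lemma~\ref{lemm:forms}(1), the components of $h^*$ in $H_1$ and $H_2$
are morphisms of Hodge structures
$\lambda_1,\lambda_2:H^1(C,\Q)\ra H^1(A,\Q)$. Suppose, say, that
$\lambda_1\ne0$. Since $A$ is simple, $\lambda_1$ is surjective, and by
Poincar\'e's reducibility theorem it has a right inverse $\sigma$ which is
a morphism of Hodge structures. Since $\End(A)=\Z$, the endomorphism
$\lambda_2\sigma$ is a rational number $r$. Thus
$$
h^*\sigma(\alpha)=p_1^*\alpha+r\,p_2^*\alpha+\eta,\qquad
h^*\sigma(\beta)=p_1^*\beta+r\,p_2^*\beta+\eta'
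$$
with $\eta,\eta'\in V_{12}$. These two forms come from a curve, so their
product is zero. By (\ref{eq:omega}) and Lemma~\ref{lemm:forms}(2), the
$G$-invariant part of this product is $(q_1+r^2q_2)\,\omega$, which is not
zero. This is a contradiction. \hfill $\square$

\subsection{Maps to curves}

\begin{thm}\label{thm:main}
Let $A$ and $S\ra\P^1$ be as in Section~\ref{sect:construction}. With
finitely many exceptions $(q_1,q_2)$ among the pairs of distinct primes,
$X_{q_1,q_2}$ has no dominant rational map to a curve of genus at least
two.
\end{thm}

{\em Proof.}
Take a pair for which Proposition~\ref{prop:connected} holds, and suppose
that $h:X\ra C$ is such a map, with $C$ smooth and projective. It is a
morphism, because $X$ is smooth and $C$ is not rational.

Let $Z\subset X$ be an irreducible curve dominating a component of $D'$.
That component lies in exactly one of the curves $D_j$, so $Z$ is fixed
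pointwise by the corresponding $\tau_j$. By Proposition~\ref{prop:anti},
$\tau_j$ changes the sign of every holomorphic 1-form pulled back from
$C$. These forms therefore restrict to zero on $Z$, and $h(Z)$ is a point.

This point does not depend on $Z$. Indeed, let $z$ be a point where two
components of $D'$ meet. As $D_1$ and $D_2$ are smooth, $z$ is an isolated
point of $D_1\cap D_2$, and in suitable analytic coordinates these curves
are $\xi=0$ and $\xi=\zeta^n$. Near $z$, the normal cover of $S$ which $X$
resolves is given by $u^2=\xi$, $v^2=\xi-\zeta^n$, that is, by
$$
u^2-v^2=\zeta^n.
$$
This is a smooth point or a rational double point. So $\pi^{-1}(z)$ is a
point or a connected union of rational curves, and $h$ is constant on it.
Every $Z$ over either of the two components meets $\pi^{-1}(z)$. Since
$D'$ is connected, all the curves $Z$ have the same image $c\in C$.

Now let $S_t$ be a general fiber of $S\ra\P^1$, and put
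$X_t=\pi^{-1}(S_t)$ and $N=q_1^2+q_2^2$. The curve $X_t$ is a smooth
$G$-cover of the elliptic curve $S_t$. It is connected, because both
$\tau_1$ and $\tau_2$ have fixed points on it. There are at most $dN$
branch points, each with two preimages of ramification index two. Hence
$2g(X_t)-2\le2dN$. The restriction of $h$ to $X_t$ is not constant, since
otherwise $h$ would factor through $\P^1$. By the Hurwitz formula,
$$
\deg(h|_{X_t})\le\frac{2g(X_t)-2}{2g(C)-2}\le dN.
$$
On the other hand, $D'$ meets $S_t$ in at least $(d-1)N$ points. Each of
them has two preimages in $X_t$, and all these preimages map to $c$. Thus
$2(d-1)N\le dN$, contrary to $d\ge16$. \hfill $\square$

\end{document}
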